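\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\bound}{\mathbb{B}}
\newcommand{\compact}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
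\newcommand{\calX}{\mathcal{X}}
\newcommand{\boldM}{\mathbf{M}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\title{Rigid graph products via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borst, Caspers and Chen that a graph product of non-amenable II$_1$-factors with strong property (AO), taken over a rigid graph, determines the graph and, up to amplification, the vertex factors. The main new ingredient is an elementary averaging argument that merges conditional expectations given at the vertices into a single one. The proof uses neither amalgamated free products, nor deformations, nor exactness.
\end{abstract}

\maketitle

\section{Introduction}

A guiding question in the structure theory of II$_1$-factors is whether a factor remembers the pieces from which it was built. Ozawa's solidity theorem \cite{OzSolid} was followed by unique prime factorization results \cite{OP,HI} and by Kurosh type theorems for free products \cite{OzKurosh}. Graph products, defined for groups in \cite{Green} and for operator algebras in \cite{Ml,CF}, interpolate between tensor products and free products. Borst, Caspers and Chen \cite{BCC} proved a uniqueness theorem for graph product decompositions, and the purpose of this paper is to give a short proof of it.

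\subsection{Unique rigid graph product decomposition}
A simple graph, finite or infinite, is \emph{rigid} if $\Link(\Link(v))=\{v\}$ for every vertex $v$. All graph products below are taken with respect to traces. The remaining terminology is recalled in Section \ref{Sect=Prelim}.

\begin{theoremx}[Theorem \ref{Thm=Main}]\label{Thm=A}
Let $\Gamma,\Lambda$ be rigid graphs and let $M_v$ $(v\in\Gamma)$ and $N_w$ $(w\in\Lambda)$ be non-amenable II$_1$-factors with strong property (AO). Suppose that $M_\Gamma=N_\Lambda$. Then there are a graph isomorphism $\alpha:\Gamma\to\Lambda$, unitaries $u_v\in M_\Gamma$ and numbers $0<t_v<\infty$ such that:
\begin{enumerate}
\item $M_{\Star(v)}=u_v^*N_{\Star(\alpha(v))}u_v$ and $M_v\simeq N_{\alpha(v)}^{t_v}$ for every $v\in\Gamma$;
\item $M_{\Gamma_v}=u_v^*N_{\alpha(\Gamma_v)}u_v$, where $\Gamma_v$ is the connected component of $v$;
\item $M_{\Gamma_0}$ is isomorphic to an amplification of $N_{\alpha(\Gamma_0)}$ for every irreducible component $\Gamma_0$ that is finite or, more generally, contains a finite set $F$ with $\Link(F)=\Gamma\setminus\Gamma_0$.
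\end{enumerate}
\end{theoremx}

This contains Theorems 6.19 and 8.5 of \cite{BCC}, which together make up Theorem A there, and it drops the assumption that the vertex algebras have separable preduals. We point out that (3) is stated and proved in \cite[Theorem 8.5]{BCC} for finite $\Gamma$ only, although the summary in the introduction of \cite{BCC} does not repeat this hypothesis. We make no claim for the infinite components not covered by (3). Remark \ref{Rmk=Infinite} shows that for those the embedding behind both proofs can fail.

\subsection{Earlier work}
The proof in \cite{BCC} passes through the following alternative, which is a form of \cite[Theorem I]{BCC}. We reprove it here.

\begin{theoremx}[Theorem \ref{Thm=Key}]\label{Thm=B}
Let $M_\Gamma$ be a graph product of tracial von Neumann algebras with strong property (AO), and let $Q\subseteq M_\Gamma$ be a von Neumann subalgebra. Then $Q'\cap M_\Gamma$ is amenable, or $Q\prec M_{\Link(v)}$ for some $v\in\Gamma$.
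\end{theoremx}

In \cite{BCC} this rests on Ozawa's nuclearity theorem for reduced amalgamated free products \cite{OzNuclear}, on exactness of graph products together with an amenability criterion from \cite{OzKurosh}, and on a reduction to amenable $Q$ from \cite{HI}. Theorem \ref{Thm=A} is then deduced by controlling quasi-normalizers. Part (3) uses in addition a primeness theorem, which depends on Vaes' theorem on normalizers in amalgamated free products.

Klisse \cite{Klisse} has since obtained the nuclearity statement from a structure theory for universal C$^*$-algebras attached to graph products. Hoshino \cite{Hoshino} proved that graph products of biexact groups are biexact relative to the links, again through nuclearity of amalgamated free products. Kunnawalkam Elayavalli and Yang \cite{KY} extended this to biexact von Neumann algebras. These results concern the step in Theorem \ref{Thm=B}. Variants of Theorem \ref{Thm=A} under other hypotheses were obtained by deformation/rigidity methods. Drimbe and Vaes \cite{DV} treat stably solid vertex factors, and were the first to allow infinite rigid graphs. Horbez and Ioana \cite{HorbezIoana} treat arbitrary vertex factors over a smaller class of finite graphs.

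\subsection{The method}
Our proof uses none of these tools. Its analytic part is Theorem \ref{Thm=Average}. At each vertex, nuclearity gives a conditional expectation onto a commutant, and we choose it so that it leaves a certain corner unchanged. Since a word cannot start with two non-adjacent letters, Ces\`aro averages of products of these maps yield a conditional expectation onto the joint commutant. Composing with a vector state gives a hypertrace, which proves Theorem \ref{Thm=B}. The prototype of the argument is the familiar fact that the commutant of a representation of a Cuntz algebra is the fixed point set of $X\mapsto\sum_j s_jXs_j^*$, see \cite{BJKW}.

The second simplification is that vertices, connected components and irreducible components are all \emph{modules} of the graph. For a module, relative commutants can be read off from the Hilbert space, and one conjugacy result (Proposition \ref{Prop=Conjugacy}) gives both (1) and (3).

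Several ideas are taken from earlier work. The commutator estimate of Lemma \ref{Lem=Commutator} and the matching of the vertices come from \cite[Section 6]{BCC}, which builds on \cite{OP,OzKurosh}. Lemma \ref{Lem=Words} is an easy case of the bimodule computations in \cite{CdSHJKEN}. Proposition \ref{Prop=Conjugacy} is modelled on \cite[Proposition 12]{OP} and \cite[Theorem 3.3]{OzKurosh}. The use of a limit state in Theorem \ref{Thm=Key} is a form of Ozawa's solidity argument, in the spirit of \cite{BC}. We prove all of these statements in full, and quote only the standard facts collected in Section \ref{Sect=Prelim}.

\subsection{Paper overview}
Section \ref{Sect=Prelim} fixes notation. Section \ref{Sect=Average} contains the averaging argument. Section \ref{Sect=Embeddings} treats commutants and embeddings in graph products. Theorems \ref{Thm=B} and \ref{Thm=A} are proved in Section \ref{Sect=Rigidity}.

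\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
Let $(M,\tau)$ be a tracial von Neumann algebra, with unit ball $(M)_1$ and unitary group $\calU(M)$. We view $M$ inside $L^2(M)$ and write $J$ for the modular conjugation. Subalgebras are unital unless they are placed in a corner. For $P\subseteq 1_PM1_P$ we put $P^c=P'\cap 1_PM1_P$. We will use that
\begin{equation}\label{Eqn=Corner}
(ePe)^c=eP^ce\qquad\text{for every projection $e$ in $P$ or in $P^c$.}
\end{equation}
If $P\subseteq M$ is a subfactor, then $P\vee P^c=P\ovt P^c$.

\subsection{Amenability and strong property (AO)}
We need two classical facts, for which see \cite{Connes,EL,BO}.
\begin{enumerate}
\item[(A1)] A tracial von Neumann algebra $P\subseteq\bound(\calK)$ is amenable if its trace extends to a state on $\bound(\calK)$ that is invariant under $\Ad u$ for all $u\in\calU(P)$.
\item[(A2)] If $\pi:C\to\bound(\calK)$ is a unital representation of a nuclear C$^*$-algebra, then there is a conditional expectation from $\bound(\calK)$ onto $\pi(C)'$.
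\end{enumerate}

\begin{definition}[{\cite[Definition 2.6]{HI}}]\label{Dfn=AO}
We say that $M$ has \emph{strong property (AO)} if there are unital C$^*$-algebras $A\subseteq C\subseteq\bound(L^2(M))$ such that $A$ is a $\sigma$-weakly dense subalgebra of $M$, $C$ is nuclear and $[c,JaJ]$ is compact for all $c\in C$, $a\in A$.
\end{definition}

Replacing $C$ by $C+\compact(L^2(M))$, we always assume that $C$ contains the compact operators \cite[Remark 2.7]{HI}.

\subsection{Popa's intertwining-by-bimodule theory}
Let $P\subseteq 1_PM1_P$ and $Q,R\subseteq M$. We write $P\prec Q$ if there are projections $p\in P$, $q\in Q$, a unital normal $*$-homomorphism $\theta:pPp\to qQq$ and a non-zero partial isometry $y\in qMp$ such that
\begin{equation}\label{Eqn=Intertwine}
\theta(x)y=yx,\qquad x\in pPp.
\end{equation}
We use the following properties.
\begin{enumerate}
\item[(I1)] For a family of subalgebras $Q_j\subseteq M$, we have $P\not\prec Q_j$ for all $j$ if and only if there is a net $u_i\in\calU(P)$ with $\|\EE_{Q_j}(xu_ix')\|_2\to0$ for all $j$ and all $x,x'\in M$. In particular, $P\prec Q$ implies $P_0\prec Q$ for every unital subalgebra $P_0\subseteq P$.
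\item[(I2)] If $1_P=1$ and $P\prec Q$, then $Q^c\prec P^c$.
\item[(I3)] If $P\prec Q$, $Q\prec R$ and $Q^c$ is a factor, then $P\prec R$.
\end{enumerate}
For (I1) see \cite[Section 2]{Popa} and \cite[Remark 3.3]{Vaes}. The case of an arbitrary family follows from that of its finite subfamilies. Property (I2) is \cite[Lemma 3.5]{Vaes}. For (I3) see \cite[Lemma 3.7]{Vaes} and \cite[Lemma 2.4]{DHI}.

\subsection{Simple graphs}
We identify sets of vertices with induced subgraphs. For $S\subseteq\Gamma$, let $\Link(S)$ be the set of vertices adjacent to all vertices of $S$. Thus $\Link(\varnothing)=\Gamma$ and $S\cap\Link(S)=\varnothing$. Put $\Star(v)=\{v\}\cup\Link(v)$. The \emph{irreducible components} of $\Gamma$ are the connected components of the complement graph. Such a component $\Gamma_0$ satisfies $\Link(\Gamma_0)=\Gamma\setminus\Gamma_0$ and $\Link(\Link(\Gamma_0))=\Gamma_0$.

A set $S\subseteq \Gamma$ is a \emph{module} if no vertex outside $S\cup\Link(S)$ is adjacent to a vertex of $S$. Single vertices, connected components and irreducible components are modules.

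\subsection{Graph products}
We recall the construction from \cite{CF}. Let $\calW_\Gamma$ be the right-angled Coxeter group of $\Gamma$, whose elements we call words, and let $\calW_S$ be the subgroup generated by $S\subseteq\Gamma$. A product of words is \emph{reduced} if the lengths add up. Two reduced expressions of a word differ by swaps of neighbouring letters that are adjacent in $\Gamma$. A word \emph{starts in $S$} if one of its reduced expressions begins with a letter of $S$. Every word is uniquely the product of a word in $\calW_S$ and a word that does not start in $S$, and all such products are reduced. The same holds at the right end.

Let $(M_v,\tau_v)$, $v\in\Gamma$, be tracial von Neumann algebras. Put $\calH_v=L^2(M_v)$ and $\mathring{\calH}_v=\calH_v\ominus\CC1$. For a reduced expression $g=v_1\cdots v_n$ put $\mathring{\calH}_g=\mathring{\calH}_{v_1}\otimes\cdots\otimes\mathring{\calH}_{v_n}$, where different expressions of $g$ are identified by permuting the legs. The empty word gives $\CC\Omega$. Set
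\[
\calH_S=\bigoplus_{g\in\calW_S}\mathring{\calH}_g,\qquad
\calH^S=\bigoplus_{g\text{ does not end in }S}\mathring{\calH}_g,\qquad
\calH=\calH_\Gamma=\calH^S\otimes\calH_S .
\]
Splitting off an initial letter $v$ identifies $\calH$ with a tensor product whose first leg is $\calH_v$. Let $\lambda_v$ be the action of $\bound(\calH_v)$ on that leg. The ranges of $\lambda_v$ and $\lambda_w$ commute when $v$ and $w$ are adjacent.

The graph product $M_\Gamma$ is the von Neumann algebra generated by the algebras $\lambda_v(M_v)$, which we identify with $M_v$. The vector $\Omega$ defines a faithful trace $\tau$, and $\calH=L^2(M_\Gamma)$. Right multiplication by $M_v$ acts in the same manner at the right end of words. The algebra $M_S$ generated by $M_v$, $v\in S$, has $L^2(M_S)=\calH_S$. We write $e_S$ for the projection onto $\calH_S$, so that $e_Se_T=e_{S\cap T}$.

A \emph{reduced operator of type $g$} is a product $x=x_1\cdots x_n$, where $g=v_1\cdots v_n$ is reduced and $x_k\in M_{v_k}$ has trace zero. As a vector it equals $x_1\otimes\cdots\otimes x_n\in\mathring{\calH}_g$. The reduced operators, including $1$, span a $\sigma$-weakly dense $*$-subalgebra $\boldM$ of $M_\Gamma$. If $g$ does not end in $S$, then
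\begin{equation}\label{Eqn=RankOne}
xe_S=|x\rangle\langle\Omega|\otimes1\qquad\text{on }\calH^S\otimes\calH_S.
\end{equation}

\section{Conditional expectations onto commutants}\label{Sect=Average}

This section contains the averaging argument. Let $\Gamma$ be a simple graph and $\calK$ a Hilbert space. For each $v\in\Gamma$ we fix a Hilbert space $\calH_v$, a unital nuclear C$^*$-algebra $C_v$ with $\compact(\calH_v)\subseteq C_v\subseteq\bound(\calH_v)$, and a unital representation $\pi_v:C_v\to\bound(\calK)$. Let $p_v$ be the image under $\pi_v$ of a fixed rank one projection, and put
\[
q_v=1-p_v,\qquad D_v=\pi_v(C_v)',\qquad D_F=\bigcap_{v\in F}D_v\quad(F\subseteq\Gamma).
\]

\begin{lemma}\label{Lem=VertexExpectation}
There is a conditional expectation $E_v:\bound(\calK)\to D_v$ such that $E_v(X)p_v=p_vE_v(X)=p_vXp_v$ for all $X\in\bound(\calK)$.
\end{lemma}

\begin{proof}
Choose matrix units $(e_{jk})$ for $\compact(\calH_v)$ with $\pi_v(e_{00})=p_v$. Put $s_j=\pi_v(e_{j0})$ and $z=\sum_js_js_j^*$. Since $\compact(\calH_v)$ is an ideal of $C_v$, the projection $z$ is central in $D_v$, and $z\calK\simeq\calH_v\otimes p_v\calK$ with $C_v$ acting on the first leg. Take any conditional expectation $E$ onto $D_v$, using (A2), and set
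\[
E_v(X)=\sum_js_jXs_j^*+E(X)(1-z).
\]
The sum is the operator $1\otimes p_vXp_v$ on $z\calK$. So it lies in $D_v$, and it equals $Xz$ when $X\in D_v$. Hence $E_v$ has the required properties.
\end{proof}

\begin{theorem}\label{Thm=Average}
Suppose that $\pi_v(C_v)$ and $\pi_w(C_w)$ commute when $v,w$ are adjacent, and that $q_vq_w=0$ when $v\neq w$ are not adjacent. Then there is a conditional expectation from $\bound(\calK)$ onto $D_\Gamma$.
\end{theorem}

\begin{proof}
Call a set $\calX\subseteq\bound(\calK)$ \emph{$F$-invariant} if it is convex, $\sigma$-weakly closed and $E_v(\calX)\subseteq\calX$ for all $v\in F$. For every finite $F\subseteq\Gamma$ we construct a conditional expectation $\Psi_F$ onto $D_F$ that maps each $F$-invariant set into itself. Any pointwise $\sigma$-weak cluster point of the net $(\Psi_F)_F$ then proves the theorem.

Let $\Psi_\varnothing$ be the identity. Suppose that $\Psi_F$ is given and $w\notin F$. Put $L=F\cap\Link(w)$ and $\Theta=E_w\circ\Psi_F$. For $v\in L$ we have $\pi_v(C_v)\subseteq D_w$, so the $D_w$-bimodule map $E_w$ preserves $D_v$. Thus $\Theta$ takes values in $D_{L\cup\{w\}}$. We claim that
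\begin{equation}\label{Eqn=PingPong}
\Psi_F(Y)-Y=(\Theta(Y)-Y)p_w,\qquad Y\in D_{L\cup\{w\}}.
\end{equation}
Consider the set $\calX=\{X: Xq_w=q_wX=Yq_w\}$, which contains $Y$, and let $X\in\calX$. If $v\in L$, then $q_w$ and $Yq_w$ belong to $D_v$, so
\[
E_v(X)q_w=E_v(Xq_w)=Yq_w.
\]
If $v\in F\setminus L$, then $q_w\leq p_v$, so Lemma \ref{Lem=VertexExpectation} gives
\[
E_v(X)q_w=p_vXq_w=p_vq_wY=Yq_w.
\]
The same computations apply to $q_wE_v(X)$. Hence $\calX$ is $F$-invariant, and $\Psi_F(Y)\in\calX$. This means that $\Psi_F(Y)$ commutes with $p_w$ and that $\Psi_F(Y)-Y=(\Psi_F(Y)-Y)p_w$. By Lemma \ref{Lem=VertexExpectation} we then have $\Psi_F(Y)p_w=\Theta(Y)p_w$, which proves \eqref{Eqn=PingPong}.

Now put $\Theta_n=\frac1n\sum_{k=1}^n\Theta^k$. For $X\in\bound(\calK)$, we apply \eqref{Eqn=PingPong} to $Y=\Theta_n(X)$ and get
\[
\|\Psi_F(\Theta_n(X))-\Theta_n(X)\|\leq\tfrac1n\|\Theta^{n+1}(X)-\Theta(X)\|\leq\tfrac2n\|X\|.
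\]
So a pointwise $\sigma$-weak cluster point of $(\Theta_n)_n$ takes values in $D_F$ as well as in $D_w$. It is unital and completely positive, fixes $D_{F\cup\{w\}}$ pointwise and preserves every $(F\cup\{w\})$-invariant set. We take it as $\Psi_{F\cup\{w\}}$.
\end{proof}

\section{Commutants and embeddings in graph products}\label{Sect=Embeddings}

In this section $M=M_\Gamma$ is a graph product of tracial von Neumann algebras. We first locate relative commutants. We then prove a conjugacy result, and an intersection result that is needed only for irreducible components.

\subsection{Relative commutants}

\begin{lemma}\label{Lem=Words}
Let $S,T\subseteq\Gamma$.
\begin{enumerate}
\item If $S\cap T=\varnothing$, then $\calH=\calH_S\otimes\calL\otimes\calH_T$ for some Hilbert space $\calL$.
\item If $S=T$ is a module, then $\calH\ominus\calH_{S\cup\Link(S)}=\calH_S\otimes\calL\otimes\calH_T$ for some Hilbert space $\calL$.
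\end{enumerate}
In both cases $\lambda_v(\bound(\calH_v))$, $v\in S$, acts on the first leg, and right multiplication by $M_T$ acts on the last leg.
\end{lemma}

\begin{proof}
Every word is a reduced product $g_1g_2g_3$, where $g_1\in\calW_S$, $g_3\in\calW_T$, and $g_2$ neither starts in $S$ nor ends in $T$. In (1) we allow all such $g_2$. In (2) we allow those having a letter outside $S\cup\Link(S)$. Let $\calL$ be the direct sum of the allowed spaces $\mathring{\calH}_{g_2}$.

For any allowed triple, $g_2g_3$ does not start in $S$. In (1) this is because $g_3$ has no letter from $S$. In (2) it is because some letter of $g_2$ commutes with no letter of $S$. Likewise $g_1g_2$ does not end in $T$. Hence $g_1g_2g_3$ is reduced, $g_1$ is its longest prefix in $\calW_S$ and $g_3$ is its longest suffix in $\calW_T$. This gives the tensor decompositions and the description of the actions.
\end{proof}

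\begin{lemma}\label{Lem=Diffuse}
Let $S\subseteq\Gamma$ and let $P\subseteq 1_PM_S1_P$ be diffuse.
\begin{enumerate}
\item If $S\cap T=\varnothing$, then $P\not\prec M_T$.
\item If $S$ is a module, then $P^c\subseteq M_{S\cup\Link(S)}=M_S\ovt M_{\Link(S)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_n\in\calU(P)$ tending weakly to $0$.

(1) Let $x=x_1x_2x_3$ and $y=y_1y_2y_3$ be reduced operators, factored as in Lemma \ref{Lem=Words}(1). That lemma gives
\[
\EE_{M_T}(x^*u_ny)=\tau(x_1^*u_ny_1)\,\tau(x_2^*y_2)\,x_3^*y_3\longrightarrow0.
\]
By density, $\|\EE_{M_T}(x^*u_ny)\|_2\to0$ for all $x,y\in M$, and (I1) applies.

(2) Let $\xi$ be the component in $\calH\ominus\calH_{S\cup\Link(S)}$ of an element of $P^c$. Then $u_n\xi u_n^*=\xi$, while $u_n\xi u_n^*\to0$ weakly by Lemma \ref{Lem=Words}(2). So $\xi=0$.
\end{proof}

For the rest of this section the vertex algebras are II$_1$-factors. Lemma \ref{Lem=Diffuse}(2) then gives $M_v^c=M_{\Link(v)}$. Taking intersections, we obtain
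\begin{equation}\label{Eqn=Commutant}
M_S^c=M_{\Link(S)},\qquad S\subseteq\Gamma.
\end{equation}
In particular every $M_S$ is a factor, because $S\cap\Link(S)=\varnothing$.

\subsection{Unitary conjugacy}

\begin{proposition}\label{Prop=Conjugacy}
Let $S\subseteq\Gamma$ be a non-empty module with $\Link(\Link(S))=S$, and put $R=M_S$. Let $P\subseteq M$ be a II$_1$-subfactor such that $P^c$ is a factor and $P^{cc}=P$. Suppose that $P\prec R$ and $P^c\prec R^c$. Then $R$ is isomorphic to an amplification of $P$, and $u^*(P\vee P^c)u=R\vee R^c$ for some $u\in\calU(M)$.
\end{proposition}

\begin{proof}
Take $\theta:pPp\to qRq$ and $y$ as in \eqref{Eqn=Intertwine}, and put $Z=\theta(pPp)'\cap qRq$. By Lemma \ref{Lem=Diffuse}(2) we have $\theta(pPp)^c=Z\ovt R^c$. The projection $f=yy^*$ lies in this algebra. The projection $e=y^*y$ lies in $(pPp)^c=pP^c$, so $e=pp'$ for a projection $p'\in P^c$. The isomorphism $\Ad y:eMe\to fMf$ maps $(pPp)e$ onto $\theta(pPp)f$. Taking relative commutants with \eqref{Eqn=Corner}, we find
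\begin{equation}\label{Eqn=Transport}
yP^cy^*=f(Z\ovt R^c)f.
\end{equation}

We first arrange that $Z=\CC q$. Let $z$ be the central support of $f$ in $Z\ovt R^c$. It belongs to $Z$, as $R^c$ is a factor. By \eqref{Eqn=Transport}, the partial isometry $y^*$ witnesses that $Zz\ovt R^c\prec P^c$. Hence $Zz\prec P^c$, and $Zz\prec R^c$ by (I3). By Lemma \ref{Lem=Diffuse}(1), $Zz$ is not diffuse. The unit of its atomic part is a non-zero central projection below $z$, so it is not orthogonal to $f$. Thus $ry\neq0$ for some minimal projection $r\in Z$. We replace $q$ by $r$, $\theta$ by $\theta(\cdot)r$, and $y$ by the partial isometry in the polar decomposition of $ry$. Then \eqref{Eqn=Intertwine} still holds, and now $Z=\CC q$.

With this choice $f=qq'$ for a projection $q'\in R^c$, and \eqref{Eqn=Transport} says that $\Ad y$ maps $eP^ce$ onto $fR^cf$. Since $P^{cc}=P$ and $R^{cc}=R$, taking relative commutants once more shows that $\Ad y$ maps $ePe\simeq pPp$ onto $fRf\simeq qRq$. This proves the first assertion. It also shows that $\Ad y$ maps $e(P\vee P^c)e$ onto $f(R\vee R^c)f$.

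Both $P\vee P^c$ and $R\vee R^c$ are II$_1$-factors. Choose a projection $e_0\leq e$ in $P\vee P^c$ of trace $1/n$ for some $n$. Choose $a_1,\ldots,a_n\in P\vee P^c$ and $b_1,\ldots,b_n\in R\vee R^c$ with
\[
a_j^*a_j=e_0,\qquad b_j^*b_j=ye_0y^*,\qquad\sum_ja_ja_j^*=\sum_jb_jb_j^*=1.
\]
Then $u=\sum_ja_jy^*b_j^*$ is the required unitary.
\end{proof}

\subsection{Embeddings of tensor factors}

\begin{proposition}\label{Prop=Intersection}
Let $B\subseteq M$ be a subfactor with $M=B\ovt B^c$, and let $S,T\subseteq\Gamma$. If $B\prec M_S$ and $B\prec M_T$, then $B\prec M_{S\cap T}$.
\end{proposition}

\begin{proof}
Let $I$ be the linear space of all $x\in M$ such that $(B)_1x\subseteq\sum_{j=1}^nx_j(M_T)_1$ for some $x_1,\ldots,x_n\in M$. Let $p,\theta,y$ witness $B\prec M_T$, and choose finitely many partial isometries $s_j\in B$ with $s_j^*s_j\leq p$ and $\sum_js_js_j^*=1$. Then $by^*=\sum_js_jy^*\theta(s_j^*bp)$ for $b\in B$, so $y^*\in I$ and $I\neq0$.

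The space $I$ is invariant under left multiplication by $B$ and $B^c$, and under right multiplication by $M_T$ and $M_T^c$. Its closure in $\calH$ is therefore $\calH z$, for a non-zero projection $z\in M$ that commutes with $M_T$ and $M_T^c$. As $M_T^c$ is a factor, $z=1$.

Approximate $1$ in $\|\cdot\|_2$ by an element of $I$, and then approximate the corresponding $x_j$ by elements of $\boldM$. We find a finite-dimensional subspace $V\subseteq\calH^T$, spanned by reduced operators, such that every $b\in\calU(B)$ is within distance $1/3$ of $V\otimes\calH_T$. By \eqref{Eqn=RankOne}, the projection $k_T$ onto $V\otimes\calH_T$ lies in $\Span\boldM e_T\boldM$. Construct $k_S$ in the same way. Then
\begin{equation}\label{Eqn=LowerBound}
\|k_Sk_T(b)\|_2\geq1/3,\qquad b\in\calU(B).
\end{equation}

Write a reduced operator as $x=x'x''$, where $x''\in M_T$ and the type of $x'$ does not end in $T$. Every word occurring in $x'\calH_T$ contains all letters of that type. So $e_Sxe_T=0$ unless $x'\in M_S$, in which case $e_Sxe_T=x'e_{S\cap T}x''$. It follows that $k_Sk_T\in\Span\boldM e_{S\cap T}\boldM$. By \eqref{Eqn=LowerBound}, no net in $\calU(B)$ satisfies the condition in (I1) for $M_{S\cap T}$.
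\end{proof}

\section{Graph product rigidity}\label{Sect=Rigidity}

We now prove Theorems \ref{Thm=B} and \ref{Thm=A}.

\subsection{Subalgebras with non-amenable relative commutant}
In this subsection $M=M_\Gamma$ is a graph product of tracial von Neumann algebras with strong property (AO). Choose $A_v\subseteq C_v\subseteq\bound(\calH_v)$ as in Definition \ref{Dfn=AO}. Let $A\subseteq C\subseteq\bound(\calH)$ be the unital C$^*$-algebras generated by all $\lambda_v(A_v)$ and by all $\lambda_v(C_v)$ respectively. Then $A$ is $\sigma$-weakly dense in $M$. For $v\in\Gamma$ put
\[
\calJ_v=\compact(\calH^{\Link(v)})\otimes_{\min}\bound(\calH_{\Link(v)})\subseteq\bound(\calH).
\]

\begin{lemma}\label{Lem=Commutator}
We have $[c,JaJ]\in\calJ_v$ for all $c\in C$ and $a\in A_v$.
\end{lemma}

\begin{proof}
Put $L=\Link(v)$, and first let $c=\lambda_w(b)$ with $b\in C_w$. If $w\neq v$, the commutator is zero by Lemma \ref{Lem=Words}(1). If $w=v$, it vanishes on $\calH\ominus\calH_{\Star(v)}$ by Lemma \ref{Lem=Words}(2), and it equals $[b,JaJ]\otimes1$ on $\calH_{\Star(v)}=\calH_v\otimes\calH_L$. Since $[b,JaJ]$ is compact and $\calH_v\subseteq\calH^L$, the commutator lies in $\calJ_v$.

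By the Leibniz rule, it remains to check that each $\lambda_w(b)$ belongs to $\bound(\calH^L)\otimes_{\min}\bound(\calH_L)$, which contains $\calJ_v$ as a closed ideal. If $w\in L$, let $r$ be the projection of $\calH^L$ onto $\calH^L\cap\calH_{\Link(w)}$. If $w\notin L$, let $r=0$. The letter $w$ commutes with all letters occurring in $r\calH^L$. Now let $g$ be a word occurring in $(1-r)\calH^L$. Then either $w\notin L$, or $g$ has a letter outside $\Star(w)$. In both cases $wg$ also occurs in $(1-r)\calH^L$, and for $h\in\calW_L$ the word $gh$ starts with $w$ only if $g$ does. Therefore
\[
\lambda_w(b)=r\otimes\lambda_w(b)+\lambda_w(b)(1-r)\otimes1.\qedhere
\]
\end{proof}

\begin{theorem}\label{Thm=Key}
Let $Q\subseteq M$ be a von Neumann subalgebra such that $Q\not\prec M_{\Link(v)}$ for all $v\in\Gamma$. Then $Q^c$ is amenable.
\end{theorem}

\begin{proof}
Take a net $u_i\in\calU(Q)$ as in (I1) for the family $(M_{\Link(v)})_{v\in\Gamma}$. After passing to a subnet, the $\sigma$-weak limit
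\[
\Phi(X)=\lim_iu_i^*Xu_i
\]
exists for all $X\in\bound(\calH)$. The map $\Phi$ is unital, completely positive and $JMJ$-bimodular.

By the choice of the net, $e_{\Link(v)}xu_i\to0$ strongly for all $x\in M$. By \eqref{Eqn=RankOne}, the closed left ideal of $\bound(\calH)$ generated by $e_{\Link(v)}M$ contains $\calJ_v$. So $\Phi$ vanishes on $\calJ_v$. Lemma \ref{Lem=Commutator} now shows that $\Phi(C)$ commutes with every $JA_vJ$. Hence $\Phi(C)\subseteq M$.

Let $\pi:C\to\bound(\calK)$ be the Stinespring representation of $\Phi|_C$. Thus $\calK$ is the separated completion of the algebraic tensor product $C\otimes\calH$ for the form
\[
\langle c\otimes\eta,c'\otimes\eta'\rangle=\langle\Phi(c'^*c)\eta,\eta'\rangle.
\]
Because $\Phi(C)\subseteq M$, the formula $\rho(x)(c\otimes\eta)=c\otimes\eta x$ defines a faithful normal representation $\rho$ of $M^{\mathrm{op}}$ with values in $\pi(C)'$. Put $\xi=1\otimes\Omega$.

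We apply Theorem \ref{Thm=Average} to $\pi_v=\pi\circ\lambda_v$ and the rank one projections onto $\CC1\subseteq\calH_v$. Here $q_v$ is the image under $\pi$ of the projection onto the words that start with $v$. No word starts with two distinct non-adjacent letters, so the hypotheses hold. We obtain a conditional expectation $\Psi:\bound(\calK)\to\pi(C)'$. The state
\[
\omega(X)=\langle\Psi(X)\xi,\xi\rangle,\qquad X\in\bound(\calK),
\]
satisfies $\omega\circ\rho=\tau$.

Let $a\in\calU(Q^c)$. For $b\in\calU(A)$ we have
\[
\langle\pi(b)\xi,\rho(a)\xi\rangle=\lim_i\tau(a^*u_i^*bu_i)=\tau(a^*b),
\]
and so $\|\pi(b)\xi-\rho(a)\xi\|=\|b-a\|_2$. By Kaplansky's density theorem there are $b_n\in\calU(A)$ with $\|b_n-a\|_2\to0$. Since $\Psi$ is $\rho(M)$-bimodular and its range commutes with $\pi(b_n)$, we get
\[
\omega(\rho(a)^*X\rho(a))=\langle\Psi(X)\rho(a)\xi,\rho(a)\xi\rangle
=\lim_n\langle\Psi(X)\pi(b_n)\xi,\pi(b_n)\xi\rangle=\omega(X).
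\]
By (A1), $\rho(Q^c)\simeq(Q^c)^{\mathrm{op}}$ is amenable, and hence so is $Q^c$.
\end{proof}

\subsection{Unique rigid graph product decomposition}

\begin{theorem}\label{Thm=Main}
Let $M=M_\Gamma=N_\Lambda$, where $\Gamma,\Lambda$ are rigid graphs and all vertex algebras are non-amenable II$_1$-factors with strong property (AO). Then there are a graph isomorphism $\alpha:\Gamma\to\Lambda$, unitaries $u_v\in M$ and numbers $0<t_v<\infty$ satisfying (1), (2) and (3) of Theorem \ref{Thm=A}.
\end{theorem}

\begin{proof}
As $M$ is a factor, the two graph product traces agree. By \eqref{Eqn=Commutant}, all algebras $M_S$ and $N_T$ have factorial relative commutants, so (I3) applies to them.

\medskip\noindent\emph{The graph isomorphism.}
By rigidity $M_{\Link(v)}^c=M_v$, which is non-amenable. Theorem \ref{Thm=Key}, applied to $N_\Lambda$, gives a vertex $\alpha(v)\in\Lambda$ such that
\begin{equation}\label{Eqn=Alpha}
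M_{\Link(v)}\prec N_{\Link(\alpha(v))},\qquad\text{and so by (I2)}\qquad N_{\alpha(v)}\prec M_v.
\end{equation}
Symmetrically, there is a map $\beta:\Lambda\to\Gamma$ with
\begin{equation}\label{Eqn=Beta}
N_{\Link(w)}\prec M_{\Link(\beta(w))}\qquad\text{and}\qquad M_{\beta(w)}\prec N_w.
\end{equation}
By (I3) we get $M_{\beta(\alpha(v))}\prec M_v$, so $\beta(\alpha(v))=v$ by Lemma \ref{Lem=Diffuse}(1). By symmetry $\beta=\alpha^{-1}$.

If $v'\in\Link(v)$, then \eqref{Eqn=Alpha} gives $N_{\alpha(v')}\prec M_{v'}\prec N_{\Link(\alpha(v))}$. Hence $\alpha(v')\in\Link(\alpha(v))$, again by (I3) and Lemma \ref{Lem=Diffuse}(1). The same holds for $\beta$, so $\alpha$ is a graph isomorphism.

\medskip\noindent\emph{Proof of (1).}
By \eqref{Eqn=Alpha}, \eqref{Eqn=Beta} and rigidity of both graphs, Proposition \ref{Prop=Conjugacy} applies to $S=\{v\}$ and $P=N_{\alpha(v)}$. It provides $t_v$ and $u_v$.

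\medskip\noindent\emph{Proof of (2).}
Fix $v$. After conjugating all $N_w$ by $u_v$, we may assume that $M_{\Star(v)}=N_{\Star(\alpha(v))}$. Then $M_v\subseteq N_{\alpha(\Gamma_v)}$. The connected component $\alpha(\Gamma_v)$ is a module with empty link. So if $M_{v'}\subseteq N_{\alpha(\Gamma_v)}$ for a vertex $v'$, then also $M_{\Link(v')}=M_{v'}^c\subseteq N_{\alpha(\Gamma_v)}$ by Lemma \ref{Lem=Diffuse}(2). Induction on the distance to $v$ gives $M_{\Gamma_v}\subseteq N_{\alpha(\Gamma_v)}$. The reverse inclusion follows by symmetry.

\medskip\noindent\emph{Proof of (3).}
Let $F\subseteq\Gamma_0$ be finite with $\Link(F)=\Gamma\setminus\Gamma_0$. If $\Gamma_0$ is finite we can take $F=\Gamma_0$. Put $R=M_{\Gamma_0}$ and $P=N_{\alpha(\Gamma_0)}$, so that $M=R\ovt R^c=P\ovt P^c$. For $v\in F$ we have $R^c\subseteq M_{\Link(v)}$, and therefore $R^c\prec N_{\Link(\alpha(v))}$ by \eqref{Eqn=Alpha}. Repeated use of Proposition \ref{Prop=Intersection} gives
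\[
R^c\prec N_{\Link(\alpha(F))}=P^c.
\]
Thus $P\prec R$ by (I2). By symmetry we also have $P^c\prec R^c$. Proposition \ref{Prop=Conjugacy} with $S=\Gamma_0$ completes the proof.
\end{proof}

\begin{remark}\label{Rmk=Infinite}
Both our proof of (3) and the one in \cite{BCC} go through the embedding $N_{\alpha(\Gamma_0)}\prec M_{\Gamma_0}$. This embedding can fail without a finiteness assumption.

Let $\Gamma_0$ have vertex set $\ZZ$, with $m,n$ adjacent when $|m-n|\geq2$. Let $\Gamma$ consist of $\Gamma_0$, a copy $\Gamma_0'$, and all edges between the two. This graph is rigid, and its irreducible components are $\Gamma_0$ and $\Gamma_0'$. For $k\in\ZZ$ choose unital copies of the $2\times2$ matrices in $M_{3k}$ and in $M_{(3k)'}$, and let $s_k$ be the flip unitary in their tensor product. The $s_k$ commute with each other, and each vertex algebra commutes with all but one of them. So the infinite product of the $\Ad s_k$ defines a trace-preserving automorphism $\sigma$ of $M_\Gamma$.

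Put $N_v=\sigma(M_v)$. Each $N_v$ is unitarily conjugate to $M_v$, so $\alpha$ is the identity. But $N_{\Gamma_0}$ contains the infinite tensor product of the chosen matrix algebras in $M_{\Gamma_0'}$, which is diffuse. Hence $N_{\Gamma_0}\not\prec M_{\Gamma_0}$ by Lemma \ref{Lem=Diffuse}(1). In this example the two algebras are still abstractly isomorphic. We do not know whether a stable isomorphism exists for every infinite irreducible component.
\end{remark}

\end{document}
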